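# Universal manipulation of matter waves by switching optical lattices on and off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulsed optical lattices are widely used to transfer atoms between Bloch bands. The pulses are usually optimized numerically for one target, and they lose accuracy when the quasi-momentum or the lattice depth varies across the cloud. Here we determine all operations that such pulses can approximate on non-interacting atoms. For one standing wave, they are exactly the unitary operators that commute with the translations and inversions of the lattice. One sequence serves the whole Brillouin zone and a whole range of depths, with all phases controlled. The classification extends to triangular and quasi-periodic lattices whose standing waves are switched separately. The key step is a chirped modulation that reverses the free spreading of a wave packet. We then obtain the best loading fidelity in closed form, orbital gates without dephasing, and complete approximate controllability with two incommensurate lattices.

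## 1. Introduction

The orbitals of atoms in optical lattices are a resource for quantum simulation, interferometry and quantum information. Jin, Chen and Zhou [1] review several ways to address them. Their central tool is the shortcut method [2], in which a lattice of fixed depth is switched on and off at numerically optimized times. It prepares Bloch states at a chosen quasi-momentum with high fidelity. For orbital qubits and Ramsey interferometers, the same review identifies the quasi-momentum width and the non-uniform light intensity as sources of dephasing. It is therefore natural to ask what lattice pulses can do to an entire cloud.

Several partial answers are known. At zero quasi-momentum, two displaced lattices give a planar rotor, which is approximately controllable [3]. Gates that tolerate dispersion have been optimized numerically [4,5], and a recent shortcut for a Fermi gas reaches a P-band fraction of about 45% [6]. For ensembles of two-level systems, arbitrary parameter-dependent rotations can be approximated [7,8]. For ensembles with finitely many levels, chirped pulses transfer one eigenstate to another up to a phase [9,10]. Controllability on $\mathbb R^d$ without a discrete spectrum has been proved using unbounded controls that include uniform forces and a localized potential [11].

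The obstacle for a cloud is its dispersion. A spin ensemble is refocused by $\pi$-pulses. In a lattice, all the kinetic energies $(q+n)^2$ at quasi-momentum $q$ share the term $q^2$, so no fixed permutation of the levels reverses it. The time reversal of [12,13] with lattice kicks works only near $q=0$, and that of [14] uses a harmonic trap.

In this paper, we remove this obstacle and prove that symmetry is the only restriction on lattice pulses. Section 2 states the theorem. Section 3 constructs the reversal of the free evolution, and section 4 derives all other operations from it. Section 5 gives applications, and section 6 discusses the limitations.

## 2. Atoms in switched optical lattices

### 2.1 Shortcut pulses and their symmetries

We set $\hbar=2m=1$ and consider $M\ge1$ standing waves in $d$ dimensions,

$$V_j(\boldsymbol r)=2v_j\cos(\boldsymbol G_j\cdot\boldsymbol r+\beta_j),\qquad v_j>0,\quad \boldsymbol G_j\neq0 .$$

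The Hamiltonian is $H_0=p^2$ when the light is off, and $H_j=p^2+sV_j$ when wave $j$ is on. The depth factor $s$ is not known to the experimenter. It has a probability distribution $w$ on an interval $[s_-,s_+]$ with $s_->0$, and a single known depth is allowed. We omit the spatial mean of the light shift, which gives an overall phase depending only on $s$.

States are square-integrable functions of $(\boldsymbol r,s)$, so squared norms are averaged over $w$. A *shortcut* is a finite product of operators $e^{-itH_j}$ with $t\ge0$ and $0\le j\le M$. For $d=M=1$ this is the protocol of [1,2].

Let $\mathcal S$ be the closure of the shortcuts in the unitary group, in the strong operator topology. Thus $W\in\mathcal S$ means that, for any finitely many states $\psi_i$ and any $\varepsilon>0$, one shortcut $U$ gives $\|(U-W)\psi_i\|<\varepsilon$ for all $i$. The set $\mathcal S$ is closed under products.

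Let $\Gamma$ be the group of translations and point inversions that preserve every $V_j$. Let $\mathcal A$ be the algebra of bounded operators that commute with $\Gamma$ and with multiplication by $s$. We assume:

- **(I)** $p^2=\sum_j\lambda_j(\boldsymbol G_j\cdot\boldsymbol p)^2$ for some real numbers $\lambda_j$.
- **(II)** The $\boldsymbol G_j$ cannot be split into two non-empty, mutually orthogonal groups.

Both conditions always hold in one dimension. They also hold for the three standing waves formed by the beam pairs of a triangular lattice.

**Theorem.** *Under (I) and (II), $\mathcal S$ is the group of all unitary operators in $\mathcal A$.*

Every shortcut belongs to $\mathcal A$, so the task is to reach every unitary in $\mathcal A$.

### 2.2 Momentum ladders and amplitude modulation

For a single wave we use the coordinate $x=\boldsymbol G_j\cdot\boldsymbol r+\beta_j$. The transverse motion is free and factors out. Almost every momentum conjugate to $x$ is uniquely $\pm(q+n)$, with $0<q<1/2$ and $n\in\mathbb Z$. After rescaling $t$ and $s$, the ladders of both signs have the Hamiltonian

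$$H(t)=\sum_n(q+n)^2|n\rangle\langle n|+s\,u(t)\sum_n\big(|n+1\rangle\langle n|+\mathrm{h.c.}\big),\tag{1}$$

where $u=1$ when the wave is on and $u=0$ when it is off. The step from $n$ to $n+1$ has frequency $g_n(q)=2q+2n+1$.

Intermediate amplitudes can be imitated by pulse-width modulation, a standard device (see [15]).

**Lemma 1.** *For piecewise continuous $u:[0,T]\to[0,1]$, the propagator of $p^2+u(t)sV_j$ belongs to $\mathcal S$.*

*Proof.* Divide $[0,T]$ into short intervals. In each one, turn the wave on for a time equal to the integral of $u$ there. As the mesh shrinks, the integral of this control over any fixed interval tends to that of $u$.

Apply the interaction-picture Dyson series to a state. Each term converges, as one sees by approximating its integrand in $L^1$ by step functions on boxes. The $k$th term is bounded by $(T\|sV_j\|)^k/k!$, so the sum converges as well. ∎

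## 3. Reversal of the free evolution by chirped amplitude modulation

This section shows that a weak modulation can change the kinetic phase by any prescribed multiple of itself. Let $U_I$ be the propagator of (1) over a time $T$, in the interaction picture.

**Proposition 2.** *Fix $\mu\in\mathbb R$, an integer $N\ge0$, signs $z_n=\pm1$, and $\varepsilon>0$. There is $\delta>0$ such that, for every sufficiently large $T$, some piecewise continuous $u:[0,T]\to[0,1]$ vanishing on $[0,\delta T)$ gives*

$$\big\|U_I|n\rangle-z_ne^{i\mu T(q+n)^2}|n\rangle\big\|<\varepsilon\qquad(|n|\le N)\tag{2}$$

*for all $(q,s)$ outside a set of $dq\,w(ds)$-measure less than $\varepsilon$.*

Chirped pulses are a known way to move atoms along a momentum ladder [16] and to permute levels [9]. We send each atom around a closed path and let the times of its steps depend on $q$.

### 3.1 Closed paths on the momentum ladder

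Consider a list of $K$ exchanges, of which the $k$th swaps levels $n_k$ and $n_k+1$. Let $\sigma_{nk}\in\{0,\pm1\}$ be the step made in this exchange by the atom that started in level $n$, for $|n|\le N$.

**Lemma 3.** *There is a list for which the matrix $(\sigma_{nk})$ has rank $2N+1$ and*

$$\sum_k\sigma_{nk}=0.\tag{3}$$

*Moreover, $[0,1/2]$ can be divided into finitely many closed intervals, called cells, such that on each cell there are affine functions $0<\tau_1(q)<\dots<\tau_K(q)<1$ with slopes $r_k>0$ and*

$$\sum_k\sigma_{nk}\tau_k(q)=\mu(q+n).\tag{4}$$

*Proof.* A placement of the atoms is a vector $(\pi_n)_{|n|\le N}$ of distinct integers. Put $y_n(q)=n-\mu(q+n)$. For each sign vector $\alpha$, take the placement $\pi_n=\alpha_n(R+n)$. For large $R$, these placements lie one in each open orthant around $y(q)$, for all $q\in[0,1/2]$. No hyperplane through $y(q)$ has all of them on one side, so $y(q)$ is interior to their convex hull.

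Choose a list of exchanges that starts from $\pi_n=n$, visits all these placements, and returns. Denote the successive placements by $\pi^0,\dots,\pi^K$. The return gives (3). The placements span the space affinely, which gives the rank.

For each $q_0$, write $y(q_0)$ as a convex combination of the $\pi^k$ with strictly positive weights. Call the weights $\tau^0_{k+1}-\tau^0_k$, with $\tau^0_0=0$ and $\tau^0_{K+1}=1$. Summation by parts gives $y_n(q_0)=n-\sum_k\sigma_{nk}\tau_k^0$, which is (4) at $q_0$.

By the rank condition, the equations $\sum_k\sigma_{nk}r_k=\mu$ have a solution. By (3), we may add a common constant to make every $r_k$ positive. Then $\tau_k(q)=\tau_k^0+r_k(q-q_0)$ works near $q_0$. Compactness gives finitely many cells. ∎

### 3.2 Phases accumulated along the paths

We use the slow time $\tau=t/T$. For each cell $I$ and exchange $k$ we introduce a tone $\ell=(I,k)$, active during $J_\ell=\tau_k(I)$. Its phase $\Phi_\ell$ and frequency $\nu_\ell=\Phi_\ell'$ satisfy

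$$\nu_\ell(\tau_k(q))=g_{n_k}(q)\qquad(q\in I).$$

This is a linear chirp with rate $\rho_\ell=2/r_k>0$. The control is

$$u=\frac1{\sqrt T}\Big[A_0(\tau)+2\sum_\ell A_\ell(\tau)\cos\big(T\Phi_\ell(\tau)+\vartheta_\ell\big)\Big],\qquad A_\ell^2=\gamma\rho_\ell\Big(1+\frac{b_\ell(\tau)}{\ln T}\Big).\tag{5}$$

Here $A_\ell=0$ outside $J_\ell$. The number $\gamma>0$, the step functions $b_\ell$ and the constants $\vartheta_\ell$ will be chosen later. Take $\delta>0$ earlier than every $J_\ell$, and set $A_0=4\sum_\ell\sqrt{\gamma\rho_\ell}$ on $[\delta,1]$ and $A_0=0$ before. Then $0\le u\le1$ for large $T$. When the cell is fixed, we label its tones by $k$.

**Lemma 4.** *For all but finitely many $q$ in a cell, all $s$, and $|n|\le N$,*

$$\limsup_{T\to\infty}\big\|U_I|n\rangle-e^{i\varphi_n}|n\rangle\big\|\le\frac{2K}{\gamma s_-^2},$$

*uniformly in the $\vartheta_\ell$, where*

$$\varphi_n=\mu T(q+n)^2+Tc_n+c_n'-\sum_k\sigma_{nk}\vartheta_k+\gamma s^2\Big[B_n(q)+\sum_k\sigma_{nk}b_k(\tau_k(q))\Big].\tag{6}$$

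*The constants $c_n,c_n'$ and the measurable functions $B_n$ depend on the cell, but not on $T$, $\gamma$, $s$, $b_\ell$ or $\vartheta_\ell$.*

*Proof.* We use the following estimate twice. Let $U$ and $W$ be the propagators of bounded generators $h_0+R$ and $h_0$, and let $\Xi$ be the integral of $R$ from the initial time. Integrating $(W^\dagger U)'=-iW^\dagger RU$ by parts gives

$$\|U-W\|\le\sup\|\Xi\|\,\Big(1+\int\big(2\|h_0\|+\|R\|\big)\Big).\tag{7}$$

**Step 1: resonances.** Split each cosine into two exponentials. The index $\ell$ now also runs over negative components, with $A_{-\ell}=A_\ell$, $\Phi_{-\ell}=-\Phi_\ell$ and $\vartheta_{-\ell}=-\vartheta_\ell$. It also includes $0$, with $\Phi_0=\vartheta_0=0$. The generator in slow time is

$$h=s\sqrt T\sum_{m,\ell}A_\ell\big(e^{i\chi_{m\ell}}|m+1\rangle\langle m|+\mathrm{h.c.}\big),\qquad \chi_{m\ell}=T(g_m\tau-\Phi_\ell)-\vartheta_\ell .$$

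The detunings are $\Delta_{m\ell}=g_m-\nu_\ell$.

Fix $q$ in the interior of a cell. A positive component is resonant only if $q+m=q'+n_k$ for some $q'$ in its own cell, which forces $q'=q$ and $m=n_k$. A negative component would require $q+q'\in\mathbb Z$, and the constant component would require $g_m=0$. Both are impossible. Hence the only resonances are the $K$ intended ones, at the times $\tau_k(q)$.

Exclude the finitely many $q$ for which some $b_k$ jumps at $\tau_k(q)$. Choose $\eta$ so small that the windows $|\tau-\tau_k(q)|\le\eta$ are disjoint, lie in $J_k$, and have constant $b_k$. Write $h=h_r+h_f$, where $h_r$ keeps only the resonant term within each window. All detunings in $h_f$ are bounded away from zero.

**Step 2: light shifts.** We eliminate $h_f$ by a change of variables, as in [8,10]. Let

$$Y=\frac s{\sqrt T}{\sum_{m,\ell}}'\frac{A_\ell}{\Delta_{m\ell}}\big(e^{i\chi_{m\ell}}|m+1\rangle\langle m|-\mathrm{h.c.}\big),$$

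where the prime restricts the sum to the terms of $h_f$. This operator is anti-Hermitian and has norm $O(T^{-1/2})$. Its finitely many jumps therefore cause a total error $O(T^{-1/2})$. Between the jumps, $Y'=ih_f+O(T^{-1/2})$, so the generator for $e^Y\psi$ is

$$h_r+[Y,h_r]+\tfrac12[Y,h_f]+O(T^{-1/2}).$$

The commutators are bounded uniformly in $T$. Their non-oscillating part is the light shift

$$D=s^2{\sum_{m,\ell}}'\frac{A_\ell^2}{\Delta_{m\ell}}\big(|m+1\rangle\langle m+1|-|m\rangle\langle m|\big).$$

The remaining terms oscillate at $T$ times one of the frequencies

$$\nu_\ell-\nu_{\ell'}\quad(\ell\ne\ell'),\qquad g_m+g_{m+1}-\nu_\ell-\nu_{\ell'},$$

each of which is affine in $\tau$.

A frequency of the first kind cannot vanish on an interval where both components are active. Equal slopes would force the components to have the same sign. Equal values would then force the same cell and the same function $\tau_k$. A frequency of the second kind vanishes identically only for finitely many $q$, which we exclude. It also grows with $|m|$. Thus the frequencies vanish at only finitely many times in total.

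Remove neighbourhoods of these times with total length $\zeta$. The oscillating terms there contribute $O(\zeta)$. Elsewhere, integration by parts shows that their integral has norm $O(1/T)$. Since $\|h_r+D\|=O(\sqrt T)$, estimate (7) bounds their effect by $O(T^{-1/2})$.

Let $T\to\infty$ and then $\zeta\to0$. It follows that $U_I$ differs by $o(1)$ from the propagator of $h_r+D$. Within the windows $D$ is bounded uniformly for small $\eta$, so we drop it there at a cost $O(\eta)$.

**Step 3: one crossing.** In window $k$ put

$$z=\sqrt{T\rho_k}\,(\tau-\tau_k),\qquad Z=\eta\sqrt{T\rho_k},\qquad \kappa=\gamma s^2(1+b_k/\ln T).$$

Let $\chi=\chi_{n_kk}$. Write the amplitudes of levels $n_k+1$ and $n_k$ as $e^{i\chi/2}d_1$ and $e^{-i\chi/2}d_0$. They obey the Landau–Zener equation

$$i\frac{d}{dz}\begin{pmatrix}d_1\\d_0\end{pmatrix}=\begin{pmatrix}-z/2&\sqrt\kappa\\ \sqrt\kappa&z/2\end{pmatrix}\begin{pmatrix}d_1\\d_0\end{pmatrix},\qquad |z|\le Z .$$

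The eigenvalues are $\pm\Omega$, with $\Omega=\sqrt{z^2/4+\kappa}$. The mixing angle $\theta$ increases from $o(1)$ to $\pi-o(1)$, and $\theta'=\sqrt\kappa/(2\Omega^2)$.

In the eigenbasis, with the dynamical phases removed, the coupling is $(\theta'/2)e^{\pm2i\int\Omega}$ up to a constant phase. The function $\theta'/\Omega$ has a single maximum, equal to $1/(2\kappa)$. Integration by parts therefore bounds the integral of the coupling by $1/(2\kappa)$. By (7), adiabatic following holds with error at most $(1+\pi/2)/(2\kappa)<2/\kappa$.

At the ends of the window, $\chi(\tau_k\pm\eta)=\chi(\tau_k)-Z^2/2$. An atom stepping up follows the lower branch and acquires the factor $-e^{i[\chi(\tau_k)+\Lambda_k]}$. An atom stepping down acquires $e^{-i[\chi(\tau_k)+\Lambda_k]}$. Here

$$\begin{aligned}\Lambda_k&=\int_{-Z}^Z\Omega\,dz-\frac{Z^2}2=\kappa\Big(1+\ln\frac{Z^2}\kappa\Big)+o(1)\\&=\gamma s^2\Big(1+\ln\frac{\eta^2T}{\gamma s^2}\Big)+\gamma s^2(\ln\rho_k+b_k)+o(1).\end{aligned}\tag{8}$$

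**Step 4: the whole path.** We add the phases of the crossings with weights $\sigma_{nk}$. The first term in the last line of (8) is the same for every $k$, so it cancels by (3). This removes both the divergence in $T$ and the logarithmic dependence on $s$. A related cancellation between paired chirps is used in magnetic resonance [17].

Next,

$$\chi(\tau_k)=T\big[g_{n_k}(q)\tau_k(q)-\Phi_k(\tau_k(q))\big]-\vartheta_k .$$

By the resonance condition, the bracket has $q$-derivative $2\tau_k(q)$. By (4), the weighted sum of these brackets is $\mu(q+n)^2+c_n$. The minus signs of the upward steps give $c_n'$.

Outside the windows the atom acquires the phase $-\int D\,d\tau$, evaluated along its path. As $T\to\infty$, this tends to $\gamma s^2$ times a function of $q$ and $\eta$ alone. On both sides of $\tau_k$, the only singular part of the limiting $D$ along the path is $-\sigma_{nk}\gamma s^2/|\tau-\tau_k|$. The resulting multiples of $\ln\eta$ cancel by (3), so the function has a finite limit as $\eta\to0$.

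Define $B_n(q)$ as this limit plus $\sum_k\sigma_{nk}\ln\rho_k$. Adding the $K$ crossing errors and letting $\eta\to0$ proves the lemma. None of the bounds depends on the $\vartheta_\ell$. ∎

### 3.3 Cancellation of the unwanted phases

We now prove Proposition 2. First, choose $\gamma$ so that $2K/(\gamma s_-^2)<\varepsilon/3$.

Next, recall that $(\sigma_{nk})$ has a right inverse, and that measurable functions can be approximated in measure by step functions. We can therefore choose the $b_k$ in every cell so that the last term of (6) is smaller than $\varepsilon/3$ in modulus, outside a set of $q$ of total measure less than $\varepsilon/2$. One choice works for all depths, because the light shift and its correction are both proportional to $s^2$.

Finally, for each $T$, use the right inverse to choose the $\vartheta_k$ so that

$$\exp i\Big(Tc_n+c_n'-\sum_k\sigma_{nk}\vartheta_k\Big)=z_n .$$

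Outside the excluded set, the error in (2) has upper limit below $2\varepsilon/3$ almost everywhere. By dominated convergence, the set where (2) fails has measure less than $\varepsilon$ for all large $T$. ∎

### 3.4 Reversal in any dimension

**Proposition 5.** *Under (I), $e^{itp^2}$ and $e^{itsV_j}$ belong to $\mathcal S$ for all real $t$ and all $j$.*

*Proof.* Fix a square-integrable function $F(\boldsymbol p,s)\ge0$, and call $\psi$ dominated if $|\hat\psi|\le F$. Any finitely many states are dominated by one such $F$. Let $Z_j$ act as $(-1)^n$ on the ladders of wave $j$.

Choose $N$ so that $F$ has small norm outside the levels $|n|\le N$, and then apply Proposition 2 with a sufficiently small tolerance. For any real $\mu_j$ and all large $T$, a modulation of wave $j$ then approximates

$$\exp\big[-iTp^2+i\mu_jT(\boldsymbol G_j\cdot\boldsymbol p)^2\big],\tag{9}$$

or $Z_j$ times this operator, to any given accuracy, uniformly on dominated states.

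These operators are diagonal in momentum and preserve domination, so the errors add in a product. Apply the $M$ modulations in turn, with the same $T$ and with $\mu_j=M\lambda_j$. By (I), the product of the operators (9) is the identity. Inserting one $Z_j$ and using Lemma 1 shows that $Z_j\in\mathcal S$.

Without this insertion, the total propagator $U$ approximates the identity and begins with a dark interval proportional to $T$. For $t\ge0$ and large $T$, it can thus be written as $U=U'e^{-itp^2}$ with $U'\in\mathcal S$. For dominated $\psi$,

$$\|(U'-e^{itp^2})\psi\|=\|(U-1)e^{itp^2}\psi\|$$

is small. Hence $e^{itp^2}\in\mathcal S$. Negative $t$ is just a dark interval.

For $t\ge0$, Trotter's formula gives $(e^{itp^2/k}e^{-itH_j/k})^k\to e^{-itsV_j}$ strongly. The opposite sign follows from $Z_jV_jZ_j=-V_j$. ∎

## 4. Manipulation of atoms in lattices with different configurations

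We now build general operations from commutators, following the strategy of ensemble control [7,8].

Let $\mathfrak g$ be the set of bounded self-adjoint $X$ with $e^{itX}\in\mathcal S$ for all real $t$. The Lie product formula shows that $\mathfrak g$ is a real vector space. It is strongly closed, since the exponential is strongly continuous on self-adjoint operators. Being convex, it is also weakly closed.

The space $\mathfrak g$ is invariant under conjugation by any $U$ with $U,U^{-1}\in\mathcal S$. Differentiating $e^{itX}X'e^{-itX}$ shows that $i[X,X']\in\mathfrak g$ for $X,X'\in\mathfrak g$. Therefore

$$\mathcal L=\mathfrak g+i\mathfrak g\subset\mathcal A$$

is a weakly closed complex space, closed under adjoints and commutators.

Every unitary in the von Neumann algebra $\mathcal A$ is $e^{iX}$ with $X\in\mathcal A$ self-adjoint. It is thus enough to prove $\mathcal L=\mathcal A$.

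### 4.1 One standing wave

Fix $j$, and let $E_{ab}$ act as $|a\rangle\langle b|$ on every ladder of that wave. Let $\mathcal M_j$ be the weakly closed span of the operators $f(q,s)E_{ab}$, with $f$ bounded and measurable. It contains $V_j$ and all bounded functions of $s$ and $(\boldsymbol G_j\cdot\boldsymbol p)^2$.

**Lemma 6.** *$\mathcal M_j\subset\mathcal L$. Moreover, if a bounded $y$ commutes with all $E_{ab}$, and $E_{ab}y\in\mathcal L$ for one pair $a\ne b$, then $E_{ab}y\in\mathcal L$ for all $a,b$.*

*Proof.* By Proposition 5, $\mathcal L$ contains $e^{itp^2}sV_je^{-itp^2}$ for all $t$. Integrating against a function in $L^1(dt)$ with Fourier transform $f$ gives

$$s\sum_n\big[f(g_n)E_{n+1,n}+f(-g_n)E_{n,n+1}\big]\in\mathcal L .$$

For $0<q<1/2$, the ranges of all the functions $\pm g_n$ are disjoint intervals. Taking $f$ smooth and supported in one of them, and then taking weak limits, gives $sf(q)E_{n+1,n}\in\mathcal L$ for every bounded measurable $f$.

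The commutator of $sE_{n+1,n}$ with its adjoint is $s^2(E_{n+1,n+1}-E_{nn})$. Commuting with this operator multiplies $sf(q)E_{n+1,n}$ by $2s^2$. Odd polynomials are uniformly dense in the continuous functions on $[s_-,s_+]$. Hence $f(q,s)E_{n+1,n}\in\mathcal L$ for all bounded measurable $f$. Adjoints and commutators then give every $E_{ab}$ with $a\ne b$.

For the second assertion, take distinct $a,b,c$. The identities

$$[E_{ca},E_{ab}y]=E_{cb}y,\qquad [E_{ab}y,E_{bc}]=E_{ac}y$$

reach all off-diagonal pairs. Also,

$$[E_{ab}y,E_{ba}]=(E_{aa}-E_{bb})y\to E_{aa}y\qquad(b\to\infty)\tag{10}$$

weakly. Taking $y=f(q,s)$ proves the first assertion. ∎

### 4.2 Combining the standing waves

We next show that $\mathcal L$ also contains products of operators from different waves. The argument adapts the matrix-unit method for root-graded Lie algebras [18].

Fix $j$. Every bounded $X$ has entries $X_{ab}=\sum_cE_{ca}XE_{bc}$. They commute with all the $E_{ab}$, and $X=\sum_{a,b}E_{ab}X_{ab}$ weakly. Let $\mathcal J$ be the set of bounded $y$ that commute with all $E_{ab}$ and satisfy $E_{ab}y\in\mathcal L$ for all $a,b$. Let $\mathcal N_j$ be the weakly closed span of these operators $E_{ab}y$.

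**Lemma 7.**

1. *$\mathcal N_j$ is a von Neumann algebra contained in $\mathcal L$.*
2. *It contains every $X\in\mathcal L$ for which $X_{bb}\to0$ weakly as $b\to\infty$.*
3. *It is the smallest weakly closed subspace of $\mathcal L$ that contains the $E_{ab}$ and is invariant under commutators with $\mathcal L$.*

*Proof.* The space $\mathcal J$ is weakly closed, contains $1$, and is closed under adjoints. It is closed under products by Lemma 6, since $[E_{12}y,E_{23}y']=E_{13}yy'$. This proves part 1.

Take $X\in\mathcal L$ and $a\ne b$. Then

$$-[E_{aa},[E_{bb},X]]=E_{aa}XE_{bb}+E_{bb}XE_{aa}\in\mathcal L .$$

One more commutator with $E_{aa}$ gives the difference of these two terms. Hence $E_{aa}XE_{bb}=E_{ab}X_{ab}\in\mathcal L$, so $X_{ab}\in\mathcal J$. Applying this to the $(b,a)$ entry of $[E_{ba},X]$ gives $X_{aa}-X_{bb}\in\mathcal J$. Thus

$$X-X_{00}\in\mathcal N_j .\tag{11}$$

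If $X_{bb}\to0$, then $X_{00}=\lim(X_{00}-X_{bb})\in\mathcal J\subset\mathcal N_j$. This proves part 2.

In general, (11) shows that $X_{00}\in\mathcal L$. For $y\in\mathcal J$, we have $E_{ab}[X_{00},y]=[X_{00},E_{ab}y]\in\mathcal L$, so $[X_{00},y]\in\mathcal J$. Together with (11), this gives $[X,\mathcal N_j]\subset\mathcal N_j$. Minimality follows from $E_{ab}y=[E_{ac},E_{cb}y]$ for distinct $a,b,c$, and from the limit (10). ∎

Now suppose $\boldsymbol G_i\cdot\boldsymbol G_j\ne0$. Let $X$ be one of the operators spanning $\mathcal M_i$. It vanishes on momenta outside a slab $|\boldsymbol G_i\cdot\boldsymbol p|\le R$.

The operator $E_{bc}$ of wave $j$ shifts momenta by $\pm(b-c)\boldsymbol G_j$. For large $b$, it moves any state of compact momentum support out of the slab. Hence $X_{bb}\to0$, and part 2 gives $\mathcal M_i\subset\mathcal N_j$. Part 3 then gives $\mathcal N_i\subset\mathcal N_j$, and by symmetry the two are equal.

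By (II), all the $\mathcal N_j$ coincide. Therefore $\mathcal L$ contains the von Neumann algebra $\mathcal M$ generated by $\mathcal M_1,\dots,\mathcal M_M$.

### 4.3 The conserved quantities

It remains to prove $\mathcal M\supset\mathcal A$. By the bicommutant theorem, it suffices to show that every operator commuting with $\mathcal M$ lies in the von Neumann algebra generated by $\Gamma$ and $s$.

First, the numbers $(\boldsymbol G_j\cdot\boldsymbol p)^2$ determine almost every $\boldsymbol p$ up to sign. To see this, fix signs $\alpha_j$. The vectors $\boldsymbol p$ for which the equations $\boldsymbol G_j\cdot\boldsymbol p'=\alpha_j\boldsymbol G_j\cdot\boldsymbol p$ have a solution form a subspace. The solution is unique, since (I) implies that the $\boldsymbol G_j$ span $\mathbb R^d$.

If this subspace is all of $\mathbb R^d$, then $\boldsymbol p\mapsto\boldsymbol p'$ is orthogonal by (I), and its transpose sends $\boldsymbol G_j$ to $\alpha_j\boldsymbol G_j$. It preserves inner products, so (II) forces all the $\alpha_j$ to be equal. The other sign patterns occur only on a null set. Thus $\mathcal M$ contains all bounded functions of $(\boldsymbol p,s)$ that are even in $\boldsymbol p$.

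An operator commuting with these functions has the form $a(\boldsymbol p,s)+b(\boldsymbol p,s)\Pi$, where $\Pi$ is the inversion $\boldsymbol p\to-\boldsymbol p$. Commute it with $V_j$, and compare the coefficients of $\hat\psi(\boldsymbol p\pm\boldsymbol G_j)$ and $\hat\psi(-\boldsymbol p\pm\boldsymbol G_j)$. This gives

$$a(\boldsymbol p+\boldsymbol G_j,s)=a(\boldsymbol p,s),\qquad b(\boldsymbol p+\boldsymbol G_j,s)=e^{2i\beta_j}b(\boldsymbol p,s).$$

So $a$ is invariant under the closed group generated by the $\boldsymbol G_j$. The quotient of $\mathbb R^d$ by this group is compact. Its characters are the functions $e^{i\boldsymbol R\cdot\boldsymbol p}$ with all $\boldsymbol G_j\cdot\boldsymbol R\in2\pi\mathbb Z$, which are the translations in $\Gamma$. By Fourier expansion, $a$ is a weak limit of combinations of these translations, with coefficients depending on $s$.

If $b\ne0$, its Fourier transform in $\boldsymbol p$ is a non-zero distribution for some $s$. It is supported on points $\boldsymbol r_0$ with $e^{i\boldsymbol G_j\cdot\boldsymbol r_0}=e^{2i\beta_j}$ for all $j$, so such a point exists. Then $e^{i\boldsymbol r_0\cdot\boldsymbol p}\Pi$ is the inversion $\boldsymbol r\to-\boldsymbol r-\boldsymbol r_0$, which belongs to $\Gamma$. The remaining factor $be^{-i\boldsymbol r_0\cdot\boldsymbol p}$ has the same invariance as $a$.

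Both terms thus lie in the algebra generated by $\Gamma$ and $s$. Hence $\mathcal M=\mathcal L=\mathcal A$, and the theorem is proved. ∎

## 5. Application of the pulse sequences

### 5.1 The best fidelity of shortcut loading

The shortcut method maximizes $F=|\langle\psi_t|U|\psi_i\rangle|$ over pulse sequences [1]. We can now evaluate the supremum for arbitrary normalized wave packets. Take one standing wave in one dimension, at a fixed depth.

Let $X_\psi(q)$ be the matrix whose two columns are $(\hat\psi(q+n))_n$ and $(\hat\psi(-q-n))_n$. Since $\mathcal A=\mathcal M_1$, its unitaries are the measurable families $W(q)$ of ladder unitaries, acting in the same way on both columns. The overlap is $\int_0^{1/2}\mathrm{tr}\,[WX_{\psi_i}X_{\psi_t}^\dagger]\,dq$. Maximizing at each $q$ by polar decomposition, as for Uhlmann's fidelity [19], gives

$$\sup_UF=\int_0^{1/2}\big\|X_{\psi_i}(q)X_{\psi_t}(q)^\dagger\big\|_1\,dq,\tag{12}$$

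where $\|\cdot\|_1$ is the trace norm.

Let $n_\psi(q)=\sum_n|\hat\psi(q+n)|^2$ be the quasi-momentum distribution. For states that are even in $x$, equation (12) becomes

$$\sup_UF=\int_{-1/2}^{1/2}\sqrt{n_{\psi_i}(q)\,n_{\psi_t}(q)}\,dq .\tag{13}$$

Two lattices displaced by a quarter period, as used in [1], have no common inversion. With both available, every $q$ in the zone has an independent unitary, and (13) holds for all states. Any wave packet can then be converted into any other with the same quasi-momentum distribution. In particular, a Wannier function of one band can be converted into that of any other band on any site.

### 5.2 Orbital gates and echoes without dephasing

For one standing wave, choose the Bloch states measurably in $(q,s)$, with the state at $-q$ the mirror image of that at $q$. Let $W$ apply a prescribed $2\times2$ gate to the S and D bands at every $(q,s)$, and leave the other bands unchanged. Then $W\in\mathcal A$.

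Apply the theorem to two states, one in each band, that carry the distribution of the cloud. It gives one on/off sequence whose mean-square gate error, including leakage, is arbitrarily small. The quasi-momentum distribution can be any probability density, even one that fills the zone. The depth distribution can be any $w$ as above. Neither source of dephasing therefore imposes an error floor.

The operator $e^{+itH_1}$ also lies in $\mathcal A$. A shortcut can thus undo a holding time in the lattice, restoring both the coherence between the bands and the spatial shape of the cloud.

### 5.3 Triangular and quasi-periodic lattices

For a triangular lattice with its beams pulsed in pairs, the three vectors satisfy $\sum_j(\boldsymbol G_j\cdot\boldsymbol p)^2=\tfrac32G^2p^2$, and no two are orthogonal. All band operations compatible with inversion are therefore reachable. The theorem also covers four standing waves at successive angles of $45^\circ$, which form an eightfold quasicrystal.

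Finally, take two waves in one dimension with $G_1/G_2$ irrational. They have no common translation. They have a common inversion only if

$$\frac{\beta_1}{G_1}-\frac{\beta_2}{G_2}\in\frac{\pi}{G_1}\mathbb Z+\frac{\pi}{G_2}\mathbb Z ,$$

which is a countable set. In all other cases $\Gamma$ is trivial. At a fixed depth, switching these two waves then approximates every unitary operator on $L^2(\mathbb R)$, although the controls are bounded and the free spectrum is absolutely continuous.

## 6. Discussion and Conclusions

Condition (II) is necessary. If it fails, as for a square lattice, every shortcut is a tensor product and cannot entangle the two groups of directions. The $\boldsymbol G_j$ must also span the space, since spreading along a direction without a lattice cannot be undone. We do not know whether this weaker requirement can replace (I). The triangular lattice with all three beams on a single switch is also not covered.

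The theorem concerns attainable accuracy and gives no bound on the duration. The sequences constructed here are long, and they are not proposed as replacements for the fast pulses of [1,2]. Interactions and the external trap are neglected, as in the design of those pulses, and both would limit the usable duration in an experiment. Errors are measured on normalizable states, so no claim is made at an isolated quasi-momentum.

In summary, closed paths on the momentum ladder reverse the dispersion of matter waves over the whole Brillouin zone and over a range of lattice depths. With this reversal, on/off pulses approximate every operation allowed by the lattice symmetries. This determines the ultimate fidelity of the shortcut method for wave packets.
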